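\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{The typical number of facets of a high-dimensional Gaussian polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the expected number of facets of the convex hull of $n$ independent standard Gaussian points in $\R^d$, for all $n>d\ge2$, up to a factor $e^{O(1/(d\ln(n/d)))}$. We then prove that the facet number itself has the same asymptotics as its expectation: the variance is negligible compared with the squared mean as $n\to\infty$, however $d$ depends on $n$.
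\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent standard Gaussian points in $\R^d$, where $n>d\ge 2$. Their convex hull $P_n^{(d)}$ is called a Gaussian polytope, and $f_{d-1}(P_n^{(d)})$ denotes the number of its facets. When $d$ is fixed, R\'enyi and Sulanke \cite{RS} and Raynaud \cite{Ray} showed that
\begin{equation}\label{eq:fixed}
\E f_{d-1}(P_n^{(d)})=2^d\pi^{\frac{d-1}2}d^{-\frac12}(\ln n)^{\frac{d-1}2}(1+o(1))
\end{equation}
as $n\to\infty$. Hug and Reitzner \cite{HR} proved
\begin{equation}\label{eq:HR}
\var f_{d-1}(P_n^{(d)})\le c_d(\ln n)^{\frac{d-1}2}
\end{equation}
with a constant depending on $d$, which gives a law of large numbers. The corresponding central limit theorem is due to B\'ar\'any and Vu \cite{BV}.

Less is known when $d$ grows with $n$. Put $L=\ln(n/d)$. B\"or\"oczky, Lugosi and Reitzner \cite{BLR} proved that, for $d\ge78$ and $L\ge e$,
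\begin{equation}\label{eq:BLR}
\E f_{d-1}(P_n^{(d)})=2^d\pi^{\frac{d-1}2}d^{-\frac12}\,
e^{\frac{d-1}2\ln L-\frac{d-1}4\frac{\ln L}{L}+(d-1)\frac{\theta}{L}+O(\sqrt d\,e^{-d/10})}
\end{equation}
with some $\theta\in[-34,2]$. This leaves a factor $e^{O(d/L)}$ undetermined. They also treated the range $n-d=o(d)$. For $n$ proportional to $d$, Leroux and Rademacher \cite{LR} found the expectation up to a factor $e^{o(d)}$. Bonnet and O'Reilly \cite{BO} obtained parallel results for points on a sphere, and Brazitikos and Pafis \cite{BP} estimate the expectation for log-concave distributions up to factors $e^{O(d)}$.

These results concern the mean, which could in principle be carried by rare samples. For $n$ proportional to $d$, the work of Vershik and Sporyshev \cite{VS} and Donoho and Tanner \cite{DT} on neighbourliness describes the typical number of faces of dimension up to a certain fraction of $d$. Rademacher and Shu \cite{RSh} deduced from it that there are exponentially many facets with high probability. Leroux and Rademacher \cite{LR} found the exponential growth rate of the expected number of pairs of disjoint facets for $n=2d$, and point out that this gives no bound on the variance. For random cones with $n-d$ fixed, Kabluchko \cite{Kab} proved a limit theorem for face numbers. We know of no earlier law of large numbers for $f_{d-1}(P_n^{(d)})$ when both $d$ and $n-d$ tend to infinity.

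In this paper we find the asymptotics of the mean and prove a law of large numbers in all regimes. Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Since $\phi/\Phi$ is decreasing, there is a unique $h>0$ with
\[
(n-d)\,\phi(h)=d\,h\,\Phi(h),\qquad\text{and we set}\qquad G=\Phi(h)+\frac{\phi(h)}h .
\]
Both numbers depend only on $n/d$. The letters $c,C$ denote positive absolute constants that may change from line to line. The constants in $O(\cdot)$ and $\asymp$ are absolute as well.

\begin{theo}\label{th:mean}
For all $n>d\ge2$,
\begin{align}
\E f_{d-1}(P_n^{(d)})
&=\frac{2(2\pi)^{\frac{d-1}2}}{\sqrt d}\,\frac{h^d\,G^n}{\sqrt{h^2+1-d/n}}\;e^{O\left(\frac1{d\ln(n/d)}\right)},\label{eq:mean1}\\
\E f_{d-1}(P_n^{(d)})
&=2\binom nd\frac{\Phi(h)^{n-d}\,e^{-dh^2/2}}{\sqrt{1+nh^2/(n-d)}}\;e^{O(1/d)}.\label{eq:mean2}
\end{align}
\end{theo}

The uncertainty in the exponent is thus reduced from $d/L$ to $1/(dL)$, with no restriction on $n$ or $d$. Formula \eqref{eq:mean1} is an asymptotic equivalence whenever $n-d\to\infty$, and \eqref{eq:mean2} is one whenever $d\to\infty$. In particular, we can identify the parameter in \eqref{eq:BLR}.

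\begin{coro}\label{co:theta}
For $d\ge2$ and $L\ge e$, formula \eqref{eq:BLR} holds without its last error term and with
\[
\theta=\frac{2-\ln(4\pi)}4+O\Big(\frac1d+\frac{(\ln L)^2}L\Big).
\]
\end{coro}

Our main result is a variance bound that is uniform in the number of points.

\begin{theo}\label{th:var}
For all $n>d\ge2$,
\[
\frac{\var f_{d-1}(P_n^{(d)})}{\big(\E f_{d-1}(P_n^{(d)})\big)^2}
\le C\min\left\{\frac{(n-d)^2}d,\ \frac{(\ln d)^3}{\sqrt{\min(d,n-d)}}\right\}.
\]
In particular, the left-hand side is $O((\ln d)^3d^{-1/5})$.
\end{theo}

\begin{coro}\label{co:lln}
Let $n\to\infty$, and let $d=d(n)\in\{2,\dots,n-1\}$ be arbitrary. Then
\[
\frac{f_{d-1}(P_n^{(d)})}{\E f_{d-1}(P_n^{(d)})}\longrightarrow1\qquad\text{in $L^2$ and in probability.}
\]
\end{coro}

For example, with probability tending to one, $2d$ Gaussian points in $\R^d$ span $(1+o(1))\,c_1d^{-1/2}c_2^{\,d}$ facets, where $c_1\approx0.918$ and $c_2\approx2.441$. We do not claim that the rate in Theorem \ref{th:var} is optimal.

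Section \ref{sec:outline} describes the method. Theorem \ref{th:mean} and Corollary \ref{co:theta} are proved in Section \ref{sec:mean}. Section \ref{sec:pairs} expresses the second moment through the Gaussian measure of planar wedges, and Section \ref{sec:wedge} contains the inequality for wedges on which the argument rests. The proofs of Theorem \ref{th:var} and Corollary \ref{co:lln} are completed in Sections \ref{sec:large} and \ref{sec:small}.

\section{Outline of the argument}\label{sec:outline}

We write $Z=f_{d-1}(P_n^{(d)})$ and
\[
m=n-d,\quad \delta=\frac dn,\quad \nu=\frac{dm}n,\quad H=1+h,\quad A=2\sqrt d\,(2\pi)^{\frac{d-1}2}.
\]
Note that $\frac12\min(d,m)\le\nu\le\min(d,m)$. Hug, Munsonius and Reitzner \cite[Theorem 3.2]{HMR} showed that, with $g$ a standard normal variable,
\begin{equation}\label{eq:first}
\begin{gathered}
\E Z=2\binom nd\E\,\Phi\Big(\frac g{\sqrt d}\Big)^m=A\int_\R M(y)\,dy,\\
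\text{where}\quad M(y)=\binom nd\Phi(y)^m\phi(y)^d .
\end{gathered}
\end{equation}
Here $y$ is the signed distance of a facet from the origin, and $M$ is largest at $y=h$. Laplace's method, which was applied to such integrals in \cite{VS,DT,BO}, gives \eqref{eq:mean2}. For the smaller error in \eqref{eq:mean1} we refine the comparison with a Beta distribution used in \cite{BLR}.

A pair of facets is described by two distances $y,y'$ and the inner product $q\in(-1,1)$ of the outer unit normals. Put
\[
\sigma=\sqrt{1-q^2},\qquad\kappa=\sqrt\sigma,\qquad t=\frac{y'-qy}\sigma,\qquad t'=\frac{y-qy'}\sigma .
\]
Let $p_0$ be the joint distribution function at $(y,y')$ of two standard normal variables with correlation $q$, and let
\begin{gather*}
p_1=\partial_yp_0=\phi(y)\Phi(t),\qquad p_2=\partial_{y'}p_0=\phi(y')\Phi(t'),\\
p_3=\sigma\,\partial_y\partial_{y'}p_0=\phi(y)\phi(t)=\phi(y')\phi(t').
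\end{gather*}
Geometrically, $p_0$ is the Gaussian measure of a planar wedge, $p_1$ and $p_2$ are the Gaussian lengths of its sides, and $p_3$ is the density at its apex.

For $2\le j\le\min(d,m)$ we always write $k=d-j$; this will be the number of common vertices of the two facets. Let $g_1,\dots,g_j$ be independent standard normal variables conditioned to be less than $t$, let $g_{j+1}=\dots=g_d=t$, and let $\bar g$ be the average of these $d$ numbers. Define $V_j(t)=\E\sum_i(g_i-\bar g)^2$. With $\mu_i$ the mean length of a standard Gaussian vector in $\R^i$, set
\[
F_j=\frac{n!}{k!\,j!^2\,(m-j)!}\,p_3^k\,(\sigma p_1p_2)^j\,p_0^{m-j},
\qquad W_j=\frac{\sqrt{V_j(t)V_j(t')}}{\mu_{j-1}} .
\]

\begin{prop}\label{pr:second}
For $n>d\ge3$,
\[
\E Z^2\le(d+1)\E Z+\frac{A^2}{\sqrt{2\pi}}\int_{-1}^1\int_{\R^2}\sigma^{-3}\sum_{j\ge2}F_jW_j\;dy\,dy'\,dq .
\]
\end{prop}

To handle the sum over $j$, we introduce free parameters $s,s'>0$ and put
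\[
\Psi=\Psi(y,y',q,s,s')=p_0+\kappa sp_1+\kappa s'p_2+ss'p_3 .
\]
Let $(N_0,N_1,N_2,N_3)$ be multinomial with $n$ trials and probabilities $\pi_0,\dots,\pi_3$ proportional to these four summands. Then
\begin{equation}\label{eq:multi}
F_j=(ss')^{-d}\,\Psi^n\;\P(N_1=N_2=j,\ N_3=k).
\end{equation}
The main step, Lemma \ref{le:wedge}, leads to a choice of $s=s'$ for which $(ss')^{-d}\Psi^n\le h^{2d}G^{2n}e^{-c\nu q^2}$ for all $y,y',q$. Hence only pairs of nearly orthogonal facets matter. For these pairs the integrand is, up to a factor $1+o(1)$, at most $\sqrt\nu\,e^{-\nu q^2/2}M(y)M(y')$, whose integral contributes exactly $(\E Z)^2$. This argument needs $\nu$ to be large. For small $m$ we use a Gale diagram instead.

Integral formulas for two facets appear in \cite{HR}, and for $n=2d$ and $k=0$ in \cite{LR}. The general plan of proving concentration by a Kac--Rice second moment dominated by orthogonal pairs is familiar from Subag's work on spherical spin glasses \cite{Sub}.

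\section{Asymptotics of the expectation}\label{sec:mean}

Let $r=\phi/\Phi$ and $w=\frac md\,r$, so that $w(h)=h$. We have $r'=-r(r+y)$ and $r(y)+y>0$. Consequently $\psi=\ln M$ is concave, with $\psi'(y)=d\,(w(y)-y)$. Stirling's formula gives
\begin{equation}\label{eq:b}
b:=\binom nd\delta^d(1-\delta)^m=\frac{e^{O(1/\nu)}}{\sqrt{2\pi\nu}} .
\end{equation}

\begin{lemma}\label{le:h}
\begin{enumerate}
\item[(i)] $\Phi(h)=(1-\delta)G$, $\phi(h)=\delta hG$ and $M(h)=b\,h^dG^n$.
\item[(ii)] $\Phi(y)+\phi(y)/h\le G$ for all $y$. In particular, $G\ge1$.
\item[(iii)] $\phi(h)\asymp\delta H$, $\nu\asymp dh/H$, $\ln(n/d)\asymp hH$ and $1/h\le Cd$.
\item[(iv)] If $|y-h|\le1/H$, then $w(y)\asymp h$, $-\psi''(y)\asymp dH^2$, and $|\psi^{(i)}(y)|\le CdH^i$ for $i=3,4$. Hence $|y-w(y)|\asymp H^2|y-h|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) restates the definitions. In (ii), the left-hand side has derivative $\phi(y)(1-y/h)$. Part (iii) follows from (i), $hG=\phi(h)+h\Phi(h)\asymp H$, $n/d=1+h/r(h)$ and $\nu\ge\frac12$. In (iv), $r(y)+y\asymp H$ on the given interval, and $w'=-w(r+y)$. Thus $w\asymp h$ and $-\psi''=d(1-w')\asymp d(1+hH)$. Differentiating twice more gives $|w''|\le ChH^2$ and $|w'''|\le ChH^3$.
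\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mean}]
The function $x\mapsto\psi(h+x/H)/d$ is concave and has its maximum at $0$. On $[-1,1]$ its second derivative is $\asymp-1$, and its third and fourth derivatives are bounded by absolute constants. Laplace's method, in which the cubic term integrates to zero, therefore yields
\[
\int_\R M(y)\,dy=M(h)\sqrt{\frac{2\pi}{|\psi''(h)|}}\;e^{O(1/d)},\qquad |\psi''(h)|=d\Big(1+\frac{nh^2}m\Big).
\]
This is \eqref{eq:mean2}. Inserting $M(h)=bh^dG^n$ and \eqref{eq:b}, we obtain \eqref{eq:mean1} with error $O(1/\nu)$. By Lemma \ref{le:h}(iii) this suffices if $h$ is bounded.

Assume now that $h$ exceeds a large absolute constant, so that $\delta\le\frac14$, and put $\beta=h^{-2}$. Define a variable $x$ and a function $\iota$ by
\[
\Phi(y)=G(1-\delta x),\qquad \phi(y)=\phi(h)\,\iota(x),
\]
and let $\iota=0$ on the rest of $(0,1/\delta)$. Then $\iota(1)=\iota'(1)=1$, and $\iota''=-\beta/\iota$ wherever $\iota>0$. Substitution in \eqref{eq:first} gives
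\begin{equation}\label{eq:beta}
\E Z=\frac Ad\,h^{d-1}G^n\big(1-\E\Delta(U)\big),\qquad \Delta(x)=1-\Big(\frac{\iota(x)}x\Big)^{d-1},
\end{equation}
where $U$ has the probability density
\[
\frac{d\,b}x\,e^{d\rho(x)},\qquad \rho(x)=\ln x+\frac md\ln\frac{1-\delta x}{1-\delta}\le\ln x-x+1,
\]
on $(0,1/\delta)$. Here $\rho(1)=\rho'(1)=0$ and $\rho''(1)=-1/(1-\delta)$.

Let $\gamma(x)=\ln x-1+1/x$. On the maximal interval around $1$ on which $\iota(x)\ge x/2$, integrating the equation for $\iota''$ twice gives $0\le1-\iota(x)/x\le2\beta\gamma(x)$. At the ends of this interval, and hence beyond them, $4\beta\gamma\ge1$. Thus $0\le\Delta\le4d\beta\gamma$ everywhere. For a small absolute constant $c_0$, the range $|U-1|>c_0$ therefore contributes $O(\beta e^{-cd})$ to $\E\Delta(U)$.

On $|x-1|\le c_0$, the function $x-\iota(x)$ and its first four derivatives are $O(\beta)$. In terms of $\xi=\sqrt d\,(x-1)$, Taylor's formula gives
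\[
\Delta(x)=1-e^{-\beta\xi^2/2}+\frac{\beta a_0\xi^3}{\sqrt d}\,e^{-\beta\xi^2/2}+O\Big(\frac{\beta(1+\xi^8)}d\Big),
\]
and the density of $\sqrt d\,(U-1)$ is
\[
\frac{e^{-\xi^2/(2(1-\delta))}}{\sqrt{2\pi(1-\delta)}}\Big(1+\frac{a_1\xi+a_2\xi^3}{\sqrt d}\Big)+O\Big(\frac{e^{-c\xi^2}}d\Big),
\]
with bounded coefficients $a_0,a_1,a_2$. In the product, the terms of order $d^{-1/2}$ are odd in $\xi$. Hence
\[
1-\E\Delta(U)=\big(1+\beta(1-\delta)\big)^{-1/2}+O(\beta/d).
\]
Since $\beta\asymp1/\ln(n/d)$, formula \eqref{eq:mean1} follows from \eqref{eq:beta}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:theta}]
The expansion of Mills' ratio gives
\[
G-1=\phi(h)h^{-3}\big(1+O(h^{-2})\big)=\delta h^{-2}\big(1+O(h^{-2})\big).
\]
From $\phi(h)=\delta hG$ we then obtain $h^2=2L-\ln L-\ln(4\pi)+O(L^{-1}\ln L)$. Consequently,
\[
\ln h^2=\ln(2L)-\frac{\ln L+\ln(4\pi)}{2L}+O\Big(\frac{(\ln L)^2}{L^2}\Big),\qquad
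n\ln G=\frac d{2L}+O\Big(\frac{d\ln L}{L^2}\Big).
\]
It remains to insert these in \eqref{eq:mean1}, using $\sqrt{h^2+1-\delta}=he^{O(1/L)}$.
\end{proof}

We record two lower bounds for later use. By convexity, $\phi(h)+h\Phi(h)\ge\phi(0)+h/2$, so $\sqrt{2\pi}\,hG\ge H$. Also $\ln H\ge h/H$. Therefore, if $\nu\ge1$,
\begin{equation}\label{eq:lower}
\E Z\ge\frac{c\,A\,h^dG^n}{dH}\ge\frac{c\,H^{d-1}}{\sqrt d}\ge\frac{c\,e^{c\nu}}{\sqrt d}.
\end{equation}

\section{Pairs of facets}\label{sec:pairs}

We use the Kac--Rice formula in the following form, see \cite[Theorems 6.2 and 6.4]{AW}. Let $\mathcal X$ be a smooth Gaussian field from an $N$-dimensional Riemannian manifold to $\R^N$. Suppose that each $\mathcal X(\vartheta)$ has a density $p_\vartheta$ and that the zeros of $\mathcal X$ are almost surely regular. Let $\mathcal E_\vartheta$ be the event that finitely many further continuous fields, jointly Gaussian with $\mathcal X$, are negative at $\vartheta$. Then the expected number of zeros $\vartheta$ for which $\mathcal E_\vartheta$ occurs equals
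\[
\int p_\vartheta(0)\,\E\big(|\det\mathcal X'(\vartheta)|\,\mathbf 1_{\mathcal E_\vartheta}\,\big|\,\mathcal X(\vartheta)=0\big)\,d\vartheta .
\]
(The indicator is an increasing limit of the continuous weights allowed in \cite{AW}.)

\begin{proof}[Proof of Proposition \ref{pr:second}]
Almost surely the polytope is simplicial and has no parallel facets. Each facet has $d$ neighbours, so there are $(d+1)Z$ ordered pairs of facets with at least $d-1$ common vertices.

Fix $d$-element sets $S,T\subset\{1,\dots,n\}$ with $|S\setminus T|=j\ge2$. For unit vectors $u\ne\pm v$ and real $y,y'$, consider
\[
\mathcal X(u,y,v,y')=\big((\langle X_i,u\rangle-y)_{i\in S},\ (\langle X_i,v\rangle-y')_{i\in T}\big)\in\R^{2d}.
\]
Let $\mathcal E$ be the event that $\langle X_i,u\rangle<y$ for $i\notin S$ and $\langle X_i,v\rangle<y'$ for $i\notin T$. The number of zeros satisfying $\mathcal E$ is the indicator that both $S$ and $T$ span facets. With $q=\langle u,v\rangle$, the density of $\mathcal X$ at $0$ times the conditional probability of $\mathcal E$ is
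\[
(p_3/\sigma)^k\,p_1^j\,p_2^j\,p_0^{m-j}.
\]

The Jacobian is $J_SJ_T$, where $J_S$ is the absolute determinant of the matrix with rows $(1,X_i|u^\perp)$, $i\in S$, and $J_T$ is defined in the same way with $v$. Write
\[
X_i|u^\perp=(g_i,Y_i),\qquad g_i=\langle X_i,v-qu\rangle/\sigma,\qquad Y_i=X_i|\{u,v\}^\perp .
\]
Given $\mathcal X=0$ and $\mathcal E$, the vector $g=(g_i)_{i\in S}$ has, up to the order of its entries, the distribution in the definition of $V_j(t)$. The $Y_i$ remain independent standard Gaussian vectors in $\R^{d-2}$, independent of the projections of the sample to the plane spanned by $u,v$. Condition also on these projections. If $e_1,\dots,e_{d-2}$ is an orthonormal basis of $\{\mathbf 1,g\}^\perp\subset\R^S$, then
\[
J_S=\sqrt d\,\|g-\bar g\mathbf 1\|\;|\det(\zeta_1,\dots,\zeta_{d-2})|,\qquad \zeta_a=\sum_{i\in S}e_a(i)Y_i,
\]
and the $\zeta_a$ are independent standard Gaussian vectors.

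We can choose the last $j-2$ basis vectors with support in $S\setminus T$. Make the corresponding choice for $T$. The last $j-2$ vectors of either basis are then orthogonal in $\R^n$ to all other vectors of both bases. The associated $\zeta_a$ are therefore independent of all the others, and integrating them out by the base-times-height formula produces the factor $(\mu_1\cdots\mu_{j-2})^2$. In each determinant, the first $k$ vectors span a parallelepiped with mean squared volume $\prod_{i=j-1}^{d-2}i$. We apply the Cauchy--Schwarz inequality to these two volumes, and then to the two norms. Since $\mu_i\mu_{i+1}=i$, this gives
\[
\E(J_SJ_T\mid\mathcal X=0,\mathcal E)\le d\,\sqrt{V_j(t)V_j(t')}\;\frac{(\mu_1\cdots\mu_{d-1})^2}{\mu_{j-1}\,\mu_{d-1}} .
\]

Let $\omega_d$ be the surface area of the unit sphere in $\R^d$. Integration over $u,v$ reduces to $\omega_d\omega_{d-1}\sigma^{d-3}\,dq$, and
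\[
\omega_d\sqrt d\,\mu_1\cdots\mu_{d-1}=A,\qquad\omega_{d-1}=\omega_d\,\mu_{d-1}/\sqrt{2\pi}.
\]
Finally, there are $n!/(k!\,j!^2(m-j)!)$ pairs $(S,T)$, and $\sigma^{d-3-k}=\sigma^{j-3}$.
\end{proof}

A standard normal variable conditioned to be less than $t$ has second moment $1-tr(t)$ and variance at most $1$. Hence
\begin{equation}\label{eq:V}
V_j(t)\le kt^2+j\,(1-tr(t)),\qquad V_d(t)\le d,
\end{equation}
and in particular
\begin{equation}\label{eq:W}
W_j\le Cd\,\big(1+(t^2+t'^2)\mathbf 1_{\{k\ge1\}}\big).
\end{equation}

\section{An inequality for Gaussian wedges}\label{sec:wedge}

We have $\partial_qp_0=p_3/\sigma$, $\partial_qt=-t'/\sigma^2$, $\partial_qt'=-t/\sigma^2$ and $\partial_q\kappa=-q/(2\kappa^3)$. These combine to give
\begin{equation}\label{eq:dq}
\partial_q\Psi=p_3\Big(\frac1\kappa-\frac{st'}\sigma\Big)\Big(\frac1\kappa-\frac{s't}\sigma\Big)-\frac q{2\kappa^3}\,(sp_1+s'p_2).
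\end{equation}
Write $\Psi_*(y,q,s)=\Psi(y,y,q,s,s)$. In this symmetric case $t=t'=\sigma y/(1+q)$ and $p_1=p_2$, and
\begin{equation}\label{eq:dy}
\partial_y\Psi_*=2p_1(1-\kappa sy)+\frac{2sp_3}{1+q}\,(\kappa^3-sy).
\end{equation}

\begin{lemma}\label{le:diag}
\begin{enumerate}
\item[(i)] $\Psi(y,y',q,s,s')^2\le\Psi_*(y,|q|,s)\,\Psi_*(y',|q|,s')$.
\item[(ii)] As a function of $y$, $\Psi_*$ is increasing for $sy\le\kappa^3$ and decreasing for $sy\ge1/\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mehler's formula gives $p_0=\sum_{i\ge0}q^i\,\Phi^{(i)}(y)\Phi^{(i)}(y')/i!$, and
\[
\Psi=(1+\kappa s\partial_y)(1+\kappa s'\partial_{y'})\,p_0 .
\]
Since $\kappa$ is even in $q$, part (i) is the Cauchy--Schwarz inequality for the resulting series. Part (ii) follows from \eqref{eq:dy}.
\end{proof}

\begin{lemma}\label{le:wedge}
Let $s_q=\frac1h+\frac{q^2}{12H}$. Then $\Psi_*(y,q,s_q)\le G^2$ for all $y\in\R$ and $0\le q<1$.
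\end{lemma}

\begin{proof}
For $q=0$ this is Lemma \ref{le:h}(ii). We show that $\max_y\Psi_*(y,q,s_q)$ is nonincreasing in $q$. By Lemma \ref{le:diag}(ii) the maximum is attained in $[\kappa^3/s_q,1/(\kappa s_q)]$, so it is a locally Lipschitz function of $q$. At a point of differentiability, its derivative can be computed with a maximizer $y$ held fixed. It is therefore enough to prove that, at a maximizer and with $s=s_q$,
\begin{equation}\label{eq:goal}
\partial_q\Psi_*+\frac q{6H}\,\partial_s\Psi_*\le0 .
\end{equation}

Put $z=\kappa sy\in[\sigma^2,1]$. Then $t>0$, $p_3=r(t)p_1$ and $s/\kappa=z/((1+q)t)$. The vanishing of \eqref{eq:dy} reads
\begin{equation}\label{eq:crit}
(1-z)\,t=\frac{r(t)\,z\,(z-\sigma^2)}{(1+q)^2}.
\end{equation}
From \eqref{eq:dq} and $0\le1+q-z\le q(1+q)$ we get
\[
\partial_q\Psi_*=\frac{sp_1}{\kappa^3}\Big(\frac{t\,r(t)(1+q-z)^2}{z(1+q)}-q\Big)\le\frac{qsp_1}{\kappa^3}(\Theta-1),
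\quad \Theta=t\,r(t)\,\frac{1+q-z}z .
\]

We claim that $\Theta\le\frac23$. Since $\Phi(t)\ge\frac12+t\phi(t)$ and $t\phi(t)\le\frac14$, we have $t\,r(t)\le\frac13$. This proves the claim if $z\ge\frac23$. If $z<\frac23$, then \eqref{eq:crit} gives $t\le3r(t)z^2/(1+q)^2$. Using $r(t)^2\le r(0)^2=2/\pi$, we obtain
\[
\Theta\le\frac6\pi\,\frac{z(1+q-z)}{(1+q)^2}\le\frac3{2\pi}<\frac23 .
\]

Thus $\partial_q\Psi_*\le-qsp_1/3$. On the other hand, $\partial_s\Psi_*=2\kappa p_1+2sp_3\le2(1+s)p_1$. As $s\ge1/h$ implies $1+s\le Hs$, inequality \eqref{eq:goal} follows.
\end{proof}

Put $B=h^{2d}G^{2n}$. Lemma \ref{le:wedge} and $\nu\asymp dh/H$ show that, for all $y$ and $|q|<1$,
\begin{equation}\label{eq:gap}
s_q^{-2d}\,\Psi_*(y,|q|,s_q)^n\le B\Big(1+\frac{hq^2}{12H}\Big)^{-2d}\le Be^{-c\nu q^2}.
\end{equation}

\section{The case $n-d$ large}\label{sec:large}

In this section $m\ge d^{1/3}$, and $d$ exceeds a large absolute constant. There is no upper bound on $n$. Put
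\[
\ell=\ln d,\qquad\eps=\frac\ell{\sqrt d},\qquad\eta=\frac\ell{\sqrt\nu},\qquad y_\pm=h\pm\frac\eps H .
\]
Then $\eps\le\eta$, the product $\ell^2\eta$ is as small as we wish, and $h\eta\le CH\eps$ by Lemma \ref{le:h}(iii). We split the integral in Proposition \ref{pr:second} along the region
\[
\Omega=\{(y,y',q):\ y,y'\in[y_-,y_+],\ |q|\le\eta\}.
\]

\begin{lemma}\label{le:in}
On $\Omega$ we have
\[
\sum_{j\ge2}F_jW_j\le(1+C\ell^2\eta)\,\sqrt\nu\,e^{-\nu q^2/2}M(y)M(y').
\]
\end{lemma}

\begin{lemma}\label{le:out}
The complement of $\Omega$ in $\R^2\times(-1,1)$ satisfies
\[
A^2\int_{\Omega^c}\sigma^{-3}\sum_{j\ge2}F_jW_j\;dy\,dy'\,dq\le d^Ce^{-c\ell^2}(\E Z)^2 .
\]
\end{lemma}

On $\Omega$ we have $\sigma^{-3}=1+O(\eta^2)$, and $(d+1)/\E Z=O(1/d)$ by \eqref{eq:lower}. Proposition \ref{pr:second}, formula \eqref{eq:first} and the two lemmas therefore give
\begin{equation}\label{eq:large}
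\E Z^2\le\Big(1+\frac{C(\ln d)^3}{\sqrt\nu}\Big)(\E Z)^2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{le:in}]
We use \eqref{eq:multi} with $s=1/w(y)$ and $s'=1/w(y')$. For this choice,
\[
\Phi(y)+s\phi(y)=\frac{\Phi(y)}{1-\delta}=\frac{s\phi(y)}\delta,
\]
and likewise for $y'$. Hence the value $\Psi_0$ of $\Psi$ at $q=0$ satisfies $(ss')^{-d}\Psi_0^n=b^{-2}M(y)M(y')$.

By Lemma \ref{le:h}(iv) and $h\eta\le CH\eps$, each of the numbers
\[
y,\quad y',\quad t,\quad t',\quad t/\sigma,\quad t'/\sigma,\quad w(y)/\kappa,\quad w(y')/\kappa
\]
equals $h+O(H\eps)$. For any number $z$ of this form, $\phi(z)=\phi(h)e^{O(H^2\eps)}$. Since $\eps$ is small, it follows that $\Phi(z)=\Phi(h)+O(\eps)$. Since $\delta\le Ce^{-h^2/2}$, the ratio $\lambda=\phi(t)/\phi(y')$ satisfies
\begin{equation}\label{eq:lambda}
\delta\lambda H^2\le Ce^{-h^2/4},\qquad\delta\lambda=\delta+O(\eps).
\end{equation}

\emph{Step 1: the factor $\Psi^n$.} Let $R=\Psi/\Psi_0$. By \eqref{eq:dq},
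\[
n\,\partial_qR=d\delta\lambda\Big(\frac{w(y)}\kappa-\frac{t'}\sigma\Big)\Big(\frac{w(y')}\kappa-\frac t\sigma\Big)
-\frac{\nu q}{2\kappa^3}\Big(\frac{\Phi(t)}{\Phi(y')}+\frac{\Phi(t')}{\Phi(y)}\Big).
\]
The first term is $O(d\delta\lambda H^2\eps^2)=O(\ell^2)$. The second is $-\nu q(1+O(\eta))=-\nu q+O(\ell^2)$. Integrating, we find $n(R-1)=-\nu q^2/2+O(\ell^2\eta)$. In particular $R=1+O(\eta)$, and $R^n\le e^{n(R-1)}$ gives
\begin{equation}\label{eq:local}
(ss')^{-d}\Psi^n\le(1+C\ell^2\eta)\,b^{-2}e^{-\nu q^2/2}M(y)M(y').
\end{equation}

\emph{Step 2: the multinomial probability.} The estimates above, together with $p_0=\Phi(y)\Phi(y')+O(|q|)$, show that
\begin{gather*}
\pi_0=(1-\delta)^2(1+O(\eta)),\qquad\pi_1,\pi_2=\delta(1-\delta)(1+O(\eta)),\\
\pi_3=\delta^2\lambda/R=\delta(\delta+O(\eta)).
\end{gather*}
The probabilities in \eqref{eq:multi} sum to at most $\P(N_1+N_3=N_2+N_3=d)$. The variable $N_1+N_3$ is binomial, so $\P(N_1+N_3=d)\le b$. Given this event, $N_2+N_3$ is a sum of $n$ independent Bernoulli variables with total variance
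\begin{align*}
\tilde\nu&=\frac{d\,\pi_1\pi_3}{(\pi_1+\pi_3)^2}+\frac{m\,\pi_0\pi_2}{(\pi_0+\pi_2)^2}\\
&=\nu(\delta+O(\eta))+\nu(1-\delta)(1+O(\eta))=\nu(1+O(\eta)).
\end{align*}
By Fourier inversion, each value of this sum has probability at most
\[
\frac1{2\pi}\int_{-\pi}^\pi e^{-\tilde\nu(1-\cos\alpha)}\,d\alpha=\frac{1+O(1/\tilde\nu)}{\sqrt{2\pi\tilde\nu}}=b\,(1+O(\eta)).
\]
Together with \eqref{eq:local} this proves
\begin{equation}\label{eq:sumF}
\sum_{j\ge2}F_j\le(1+C\ell^2\eta)\,e^{-\nu q^2/2}M(y)M(y').
\end{equation}

\emph{Step 3: the weights.} As $\E N_1=\nu(1+O(\eta))$, Bernstein's inequality provides an absolute constant $K$ with $\P(|N_1-\nu|>K\nu\eta)\le2e^{-c\ell^2}$. Call $j$ \emph{good} if $|j-\nu|\le K\nu\eta$ and if, in the case $h>\ell$, also $j=d$. In that case \eqref{eq:lambda} gives
\[
H^2\,\P(N_3\ge1)\le H^2n\pi_3\le Cde^{-\ell^2/4}.
\]
By \eqref{eq:W}, \eqref{eq:local} and $b^{-2}\le Cd$, the terms that are not good contribute at most $d^Ce^{-c\ell^2}e^{-\nu q^2/2}M(y)M(y')$ to $\sum F_jW_j$. This is absorbed by the error term of the lemma.

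We claim that $V_j(t)\le\nu(1+C\ell^2\eta)$ for good $j$. If $h>\ell$, this follows from $V_d(t)\le d=j$. Let $h\le\ell$. Then $k=d\delta+O(\nu\eta)$ and $\nu r(t)=d\delta w(t)$, so \eqref{eq:V} yields
\[
V_j(t)\le\nu+d\delta\,t\,(t-w(t))+O(\nu\eta\ell^2).
\]
Now $|t-h|\le CH\eps\le1/H$, so $|t-w(t)|\le CH^3\eps$ by Lemma \ref{le:h}(iv). Since $\delta H^4\le C$, the middle term is at most
\[
Cd\delta H^3\eps\,(h+H\eps)\le C\Big(\frac{dh}H\,\eps+d\eps^2\Big)\le C\nu\eta .
\]
This proves the claim, and the same bound holds for $V_j(t')$. Since $\mu_{j-1}^2\ge\mu_{j-2}\mu_{j-1}=j-2$, we get $W_j\le\sqrt\nu\,(1+C\ell^2\eta)$ for good $j$. The lemma now follows from \eqref{eq:sumF}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:out}]
We first show that for every $(y,y',q)\notin\Omega$ there are $s,s'\asymp1/h$ with
\begin{equation}\label{eq:outside}
(ss')^{-d}\Psi^n\le Be^{-c\ell^2}.
\end{equation}
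If $|q|>\eta$, take $s=s'=s_q$ and apply Lemma \ref{le:diag}(i) and \eqref{eq:gap}.

Otherwise we may assume that $y\notin[y_-,y_+]$. Let $y_*$ be the endpoint nearer to $y$, and take $s=1/w(y_*)$ and $s'=s_q$. By Lemma \ref{le:h}(iv), both $y_+-w(y_+)$ and $w(y_-)-y_-$ are at least $cH\eps$. On the other hand, $(1-\kappa)y_+$ and $(1-\kappa^3)w(y_-)$ are $O(\eta H\eps)$. Thus $\kappa y_+\ge w(y_+)$ and $y_-\le\kappa^3w(y_-)$. Lemma \ref{le:diag}(ii) and \eqref{eq:local} now give
\[
s^{-2d}\Psi_*(y,|q|,s)^n\le s^{-2d}\Psi_*(y_*,|q|,s)^n\le2b^{-2}M(y_*)^2\le Be^{-c\ell^2},
\]
because $M(h)^2=b^2B$ and $\psi(y_*)\le\psi(h)-c\ell^2$. Using \eqref{eq:gap} for $y'$ and Lemma \ref{le:diag}(i), we obtain \eqref{eq:outside}.

To make this bound integrable, we split off some factors of $F_j$. Define $\bar\Psi$ by $\bar\Psi^n=(ss')^dBe^{-c\ell^2}$, with the constant of \eqref{eq:outside}. Then $\Psi\le\bar\Psi$, and $\bar\Psi^n\ge e^{-Cd}$ since $G\ge1$. Let $a=\lfloor n/(4d)\rfloor$, and let $i\in\{0,1\}$ with $i\le k$. Write $(x)_a$ for the falling factorial. If $a\ge1$, then $m-j-a\ge n/4$, so in every case
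\[
\frac{(n)_a}{(m-j)_a}\le\Big(1+\frac{8d}n\Big)^a\le e^2,\qquad\bar\Psi^{-a-4-i}\le C .
\]
Comparison with one term of the multinomial expansion of $\Psi^{n-a-4-i}$ gives
\[
F_j\le(ss')^{-d}\,\frac{(n)_{a+4+i}}{(m-j)_a}\;p_0^a\,(\kappa sp_1)^2(\kappa s'p_2)^2(ss'p_3)^i\;\bar\Psi^{n-a-4-i}.
\]
Put $\chi=n\phi/h$. Since $p_0^2\le\Phi(y)\Phi(y')$, we arrive at
\[
F_j\le CBe^{-c\ell^2}\sigma^2\,\chi(y)^2\chi(y')^2\,\big(\Phi(y)\Phi(y')\big)^{a/2}\,(nss'p_3)^i .
\]
We use $i=0$ for the constant term in \eqref{eq:W}, and $i=1$ for the terms $t^2$ and $t'^2$. Since $p_3=\phi(y)\phi(t)$ and $s'\le Cd$, we have $nss'p_3t^2\le Cd\chi(y)$, and similarly for $t'$. Hence
\begin{multline}\label{eq:dom}
\sigma^{-3}\sum_{j\ge2}F_jW_j\le Cd^3Be^{-c\ell^2}\sigma^{-1}\chi(y)^2\chi(y')^2\\
\times\big(1+\chi(y)+\chi(y')\big)\big(\Phi(y)\Phi(y')\big)^{a/2}.
\end{multline}

With $u=1-\Phi(y)$, Lemma \ref{le:h}(ii) and (iii) give $\phi(y)\le\phi(h)+hu\le CH(\delta+u)$. As $a+1>1/(4\delta)$, we find for $\alpha=2,3$ that
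\begin{align*}
\int_\R\chi^\alpha\,\Phi^{a/2}\,dy&\le C\Big(\frac nh\Big)^\alpha H^{\alpha-1}\int_0^1(\delta+u)^{\alpha-1}e^{-u/(8\delta)}\,du\\
&\le\frac CH\Big(\frac{dH}h\Big)^\alpha\le\frac{Cd^{2\alpha}}H .
\end{align*}
Moreover, $\int_{-1}^1\sigma^{-1}dq=\pi$. The integral of the right-hand side of \eqref{eq:dom} is therefore at most $d^Ce^{-c\ell^2}B/H^2$. The lemma follows from the first inequality in \eqref{eq:lower}.
\end{proof}

\section{The case $n-d$ small}\label{sec:small}

For small $m$ we use the Gaussian Gale diagram, see Baryshnikov and Vitale \cite{BaV} and Frick, Newman and Pegden \cite{FNP}, together with Wendel's sign argument \cite{Wen}. Gale duality is also the basis of Kabluchko's limit theorem for cones \cite{Kab}.

\begin{lemma}\label{le:small}
If $m\le n/4$, then $\E Z^2\le e^{3m^2/n}(\E Z)^2$.
\end{lemma}

\begin{proof}
For $m=1$ the polytope is a simplex, so let $m\ge2$. Let $\mathcal L\subset\R^n$ consist of the vectors of values of affine functions at $X_1,\dots,X_n$. The complement of an $m$-element set $I$ spans a facet if and only if $\mathcal L$ contains a nonzero nonnegative vector supported on $I$.

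By rotation invariance, $\mathcal L^\perp$ is a uniformly distributed $(m-1)$-dimensional subspace of $\mathbf 1^\perp$. It therefore has the law of the column space of the matrix with rows $Y_i-\bar Y$, where $Y_1,\dots,Y_n$ are independent standard Gaussian points in $\R^{m-1}$ with average $\bar Y$. Thus $Z$ is distributed as the number of $m$-element sets $I$ for which
\[
0\in\operatorname{conv}\{Y_i-\bar Y:\ i\in I\}.
\]

Fix two such index sets $I,I'$. In each of the $m-1$ coordinates, the covariance matrix of $(Y_i-\bar Y)_{i\in I\cup I'}$ is dominated by the identity and has determinant $1-|I\cup I'|/n$. The joint density of these points is thus at most
\[
(1-2m/n)^{-m/2}\le e^{2m^2/n}
\]
times the density of independent standard Gaussian points. Given $m$ points in general position in $\R^{m-1}$, exactly two choices of signs place the origin in their convex hull. For independent symmetric points, both conditions therefore hold with probability at most $4\cdot2^{-|I\cup I'|}$. Summing over $I'$ and $I$, we get
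\[
\E Z^2\le e^{2m^2/n}\binom nm^2\,4^{1-m}\;\E\,2^{|I\cap I'|},
\]
where now $I$ is fixed and $I'$ is uniformly distributed. Here
\[
\E\,2^{|I\cap I'|}=\sum_{J\subset I}\P(J\subset I')\le\Big(1+\frac mn\Big)^m\le e^{m^2/n}.
\]
Finally, $\E Z\ge\binom nm2^{1-m}$ by \eqref{eq:first} and Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:var}]
For bounded $d$ the assertion follows from \eqref{eq:fixed} and \eqref{eq:HR}, so let $d$ be large. Lemma \ref{le:small} gives the first bound of the theorem for $m\le d^{1/2}$, and \eqref{eq:large} gives the second for $m\ge d^{1/3}$. For $m<d^{1/3}$ the first bound is the smaller one, and for $m>d^{1/2}$ the second is. The last assertion follows by using the first bound for $m\le d^{2/5}$ and the second otherwise.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:lln}]
Every subsequence has a further subsequence along which $d$ is constant or tends to infinity. In the first case $\var Z/(\E Z)^2\to0$ by \eqref{eq:fixed} and \eqref{eq:HR}, and in the second by Theorem \ref{th:var}.
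\end{proof}

\end{document}
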